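\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Can long conjugators kill a free product of three groups?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that no free product of three non-trivial groups is the
normal closure of one element. We prove this, for arbitrary factors, for every
element of a subgroup generated by three abelian subgroups of conjugates of the
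factors. In particular it holds for every word in three elements of finite
order. The main step shows that the Freiheitssatz survives when the factors are
enlarged and the letters from each factor are conjugated by an arbitrary
element. We also prove the Cabling Conjecture for surgeries whose dual knot is a
band sum.
\end{abstract}

\section{Introduction}

According to the Cabling Conjecture \cite{GAS}, a non-trivial knot in $S^3$ has
a reducible surgery only if it is a cable (torus knots included) and the slope
is the cabling slope. This would exclude surgeries with three prime summands.
Howie \cite{H3} bounded the slope of any such surgery in terms of the bridge
number, and Zufelt \cite{Z} made the bound linear.

The {\em weight} of a group is the least number of elements that normally
generate it. The fundamental group of a knot surgery has weight at most one, so
three summands would also be excluded by the following statement, which is
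Conjecture 2 of \cite{H3}.

\begin{conjecture}\label{weight}
If $A_1,A_2,A_3$ are non-trivial groups, then no element normally generates
$A_1*A_2*A_3$.
\end{conjecture}

Howie \cite{H} proved this for cyclic factors, which was the Scott--Wiegold
conjecture. Chinyere and Howie \cite{CH} proved it for elements of syllable
length at most eight. Chen and Lodha \cite{CL} showed that a free product of two
non-trivial left-orderable groups already has weight at least two.

The present paper falls short of both Conjecture \ref{weight} and the Cabling
Conjecture. It proves the first for a class of elements, of unbounded length and
over arbitrary factors, and the second for a class of dual knots.

The usual normal generators of a free product of two groups have the form
$uau^{-1}\cdot vbv^{-1}$, where $a$ and $b$ have coprime finite orders. Such an
element kills $a$ and $b$, however complicated $u$ and $v$ may be. One might hope
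to refute Conjecture \ref{weight} by adding a third term and using the
conjugators to hide further relations. Our first result shows that this cannot
work. Call a subgroup of a free product {\em elliptic} if it is conjugate into a
factor.

\begin{thmA}\label{main}
Let $G=A_1*A_2*A_3$, where the $A_i$ are arbitrary non-trivial groups. Suppose
that $w$ lies in a subgroup of $G$ generated by three abelian elliptic subgroups.
Then at least one $A_i$ embeds in $G/\ncl{w}$, so $w$ does not normally generate
$G$. If $w$ has non-trivial image under each projection $G\to A_i$, then all three
factors embed.
\end{thmA}

Elements of finite order are conjugate into factors, so the theorem applies to
all words in three torsion elements. It also has a consequence for several
relators. Write $\|w\|$ for the least number of conjugates of elements of the
factors whose product is $w$.

\begin{corA}\label{length}
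If $w_1,\dots,w_n$ normally generate a free product of $m$ non-trivial groups,
then
$$\|w_1\|+\dots+\|w_n\|\ge 2m-2n.$$
\end{corA}

Equality holds for the free product of $n$ copies of $\Z_2*\Z_3$, with one relator
$ab$ for each copy.

Theorem \ref{main} rests on a transfer principle, which is valid for any number of
factors and relators.

\begin{thmA}\label{transfer}
Let $G=A_1*\dots*A_m$. Choose subgroups $H_i\le A_i$ and elements $u_i\in G$. Put
$W=H_1*\dots*H_m$, and define $\phi:W\to G$ by $\phi(h)=u_ihu_i^{-1}$ for
$h\in H_i$. If $N$ is a normal subgroup of $W$ that meets each $H_i$ trivially,
then the induced maps
$$A_i\to G/\ncl{\phi(N)}\qquad\mbox{and}\qquad W/N\to G/\ncl{\phi(N)}$$
are injective.
\end{thmA}

The closest earlier results concern one-relator products induced from generalised
triangle groups, where there are two cyclic subgroups and the relator is a proper
power; see \cite{CH2} and its references. Those results are proved with pictures.
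We use instead the recent solution \cite{OAI} of Howie's conjecture on nonsingular
systems of equations. The idea has a topological precedent in Gordon's use of the
Gerstenhaber--Rothaus theorem for ribbon concordance \cite{Go}.

In a connected sum, a product of conjugates is represented by a band sum, and the
conjugators record the paths taken by the bands. For two summands we can prove a
statement about the knot itself. By the {\em dual knot} of a surgery we mean the
core of the filling solid torus.

\begin{thmA}\label{band}
Let $k$ be a non-trivial knot in $S^3$, and suppose that the surgery manifold
$M(k,r)$ contains an essential separating sphere $\Sigma$. If the dual knot is a
band sum of two knots on opposite sides of $\Sigma$, then $k$ is a cable knot and
$r$ is the cabling slope.
\end{thmA}

The band may be knotted, may link both knots, and may cross $\Sigma$ any number of
times. This should be compared with Taylor's theorem \cite{T}, in which $k$ itself
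is the band sum. It is also related to Zufelt's result \cite{Z} that the vertices
of a great web cannot all lie on one Scharlemann cycle, since a two-vertex web
gives a band of this kind.

In \S\ref{conj} we prove Theorem \ref{transfer}. In \S\ref{abelian} we extend
Howie's degree argument from cyclic to abelian factors, and in \S\ref{wt} we combine
the two. Theorem \ref{band} is proved in \S\ref{bands}, which is independent of the
other sections.

\section{Removing the conjugators}\label{conj}

Let $E$ be a group and $F$ the free group on $t_1,\dots,t_m$. The {\em exponent
matrix} of $R_1,\dots,R_m\in E*F$ has as its $(i,j)$ entry the exponent sum of $t_j$
in $R_i$. We need the following case of \cite[Theorem 1.1]{OAI}.

\begin{theorem}[\cite{OAI}]\label{nonsing}
If the exponent matrix of $R_1,\dots,R_m$ has non-zero determinant, then the natural
map $E\to (E*F)/\ncl{R_1,\dots,R_m}$ is injective. No hypothesis on $E$ is required.
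\end{theorem}

We first construct a group in which the relations $N$ hold with no conjugators
present. We then move each factor by an unknown element, chosen so as to cancel its
conjugator. Each conjugator depends on all the unknowns, so these conditions form a
system of equations. The point is that this system is always nonsingular.

\begin{theorem}[= Theorem \ref{transfer}]
With $G,W,\phi,N$ as in Theorem \ref{transfer}, each $A_i$ embeds in
$G/\ncl{\phi(N)}$, and so does $W/N$.
\end{theorem}

\begin{proof}
Put $E_0=W/N$. By hypothesis each $H_i$ embeds in $E_0$, so we may form successive
amalgamated free products
$$E_i=E_{i-1}*_{H_i}A_i\qquad (i=1,\dots,m).$$
The group $E=E_m$ contains $W/N$ and every $A_i$. The two resulting copies of $H_i$
in $E$ coincide.

Define a homomorphism $\psi:G\to E*F$ by
$$\psi(a)=t_i\,a\,t_i^{-1}\qquad(a\in A_i),$$
and put $R_i=\psi(u_i)\,t_i$. Every element of $\psi(G)$ has exponent sum zero in
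each $t_j$. Hence the exponent matrix of $R_1,\dots,R_m$ is the identity. By
Theorem \ref{nonsing}, $E$ embeds in
$$\widehat E=(E*F)/\ncl{R_1,\dots,R_m}.$$

Let $\widehat\psi:G\to\widehat E$ be induced by $\psi$. For $h\in H_i$ we have
$$\psi(\phi(h))=\psi(u_i)\,t_i\,h\,t_i^{-1}\,\psi(u_i)^{-1}=R_i\,h\,R_i^{-1},$$
which is equal to $h$ in $\widehat E$. Therefore $\widehat\psi\circ\phi$ is the
composite
$$W\to W/N\hookrightarrow E\hookrightarrow\widehat E.$$
In particular $\widehat\psi$ kills $\phi(N)$, and so factors through
$G/\ncl{\phi(N)}$.

The displayed composite now shows that $W/N\to G/\ncl{\phi(N)}$ is injective. The
restriction of $\widehat\psi$ to $A_i$ is the inclusion $A_i\le\widehat E$ followed
by conjugation by $t_i$. It is therefore injective, and hence so is
$A_i\to G/\ncl{\phi(N)}$.
\end{proof}

The proof has one unknown for each factor, and that is why only one conjugator per
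factor is allowed. Two different conjugators for the same factor would give more
equations than unknowns.

\section{Abelian factors}\label{abelian}

Throughout this section $H_1,H_2,H_3$ are abelian groups and $W=H_1*H_2*H_3$. We fix
$w\in W$ and write $a_i$ for its image under the projection $W\to H_i$.

We shall show that each $H_i$ embeds in $W/\ncl{w}$ when every $a_i$ is non-trivial.
For cyclic groups of distinct prime orders this is \cite[Theorem 4.1]{H}, and it is
extended to other finite cyclic groups in \cite{CH}. The use of a circle-equivariant
degree is taken from \cite{H}. We give the argument in full because we need to keep
a prescribed element of an arbitrary abelian group alive.

A {\em character} of $H_i$ is a homomorphism $\chi:H_i\to\R/2\pi\Z$. Characters
separate the points of an abelian group. For $\alpha\in\R/2\pi\Z$, let
$|\alpha|\in[0,\pi]$ be its distance from $0$.

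\begin{lemma}\label{chars}
Let $a$ and $x$ be non-trivial elements of an abelian group.
\begin{enumerate}
\item There is a character $\chi_0$ with $|\chi_0(a)|\ge 2\pi/3$.
\item There is a character $\chi$ with $|\chi(a)|>\pi/3$ and $\chi(x)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a character that does not vanish at $a$. If $|\alpha|<2\pi/3$, then
$|2\alpha|>|\alpha|$ or $\alpha=0$. More precisely, the multiples of a non-zero such
$\alpha$ advance round the circle in steps shorter than $2\pi/3$, so one of them lies
in $[2\pi/3,4\pi/3]$. A multiple of our character therefore satisfies (1).

If $\chi_0(x)\ne0$, then $\chi_0$ also satisfies (2). Otherwise choose $\xi$ with
$\xi(x)\ne0$. We are done if $|\xi(a)|>\pi/3$, so assume that $|\xi(a)|\le\pi/3$.
After changing signs, we may suppose that $\chi_0(a)\in[2\pi/3,\pi]$ and
$\xi(a)\in[0,\pi/3]$. Then $(\chi_0+\xi)(a)\in[2\pi/3,4\pi/3]$ and
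$(\chi_0+\xi)(x)\ne0$, as required.
\end{proof}

Regard $S^2$ as the set of unit imaginary quaternions. Let $S^1$ act on it by
rotations about the poles $\pm\mathbf{k}$.

\begin{lemma}\label{degree}
Let $g:S^2\to S^2$ be an $S^1$-equivariant map, and write
$g(\pm\mathbf{k})=s_\pm\mathbf{k}$ with $s_\pm\in\{1,-1\}$. Then
$\deg g=(s_+-s_-)/2$.
\end{lemma}

\begin{proof}
An equivariant map is determined by its restriction to a meridian, and this may be
any path whose ends are poles. As $S^2$ is simply connected, the equivariant homotopy
class of $g$ depends only on $(s_+,s_-)$. The four possibilities are realised by the
identity, the reflection in the equator and the two constant maps. The formula holds
for each of these.
\end{proof}

Given characters $\chi_i$ of $H_i$ and a point $n=(n_1,n_2,n_3)\in(S^2)^3$, define
$\rho_n:W\to SO(3)$ by sending $h\in H_i$ to the rotation through $\chi_i(h)$ about
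$n_i$.

\begin{lemma}\label{solve}
Suppose that each of the numbers $\Theta_i=|\chi_i(a_i)|/2$ is strictly less than the
sum of the other two. Then $\rho_n(w)=1$ for some $n$.
\end{lemma}

\begin{proof}
Replacing $\chi_i$ by $-\chi_i$ has the same effect as replacing $n_i$ by $-n_i$. So
we may assume that $\chi_i(a_i)=2\Theta_i$, where $0<\Theta_i\le\pi/2$.

Write $w=h_1\cdots h_L$ with $h_j\in H_{i(j)}$. Choose real numbers $\theta_j$ with
$2\theta_j=\chi_{i(j)}(h_j)$ modulo $2\pi$. Each $\theta_j$ can be changed by a
multiple of $\pi$, so we may arrange that
$$\sum_{j:\,i(j)=i}\theta_j=\Theta_i\qquad(i=1,2,3).$$
The unit quaternion
$$f(n)=\prod_{j=1}^L\bigl(\cos\theta_j+n_{i(j)}\sin\theta_j\bigr)$$
is a lift of $\rho_n(w)$.

Suppose that $\rho_n(w)\ne1$ for all $n$. Then $f(n)\ne\pm1$, so
$$g=\frac{\mathrm{Im}\,f}{|\mathrm{Im}\,f|}:(S^2)^3\to S^2$$
is a continuous $S^1$-equivariant map. For $\epsilon\in\{\pm1\}^3$, the factors of
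$f(\epsilon_1\mathbf{k},\epsilon_2\mathbf{k},\epsilon_3\mathbf{k})$ commute. The
value of $g$ at this point is therefore $s(\epsilon)\mathbf{k}$, where
$$s(\epsilon)=\mathrm{sign}\,\sin(\epsilon_1\Theta_1+\epsilon_2\Theta_2+\epsilon_3\Theta_3).$$
By hypothesis, $\Theta_1+\Theta_2-\Theta_3$ and the two analogous numbers lie in
$(0,\pi)$. Hence
$$s(+,+,-)=s(+,-,+)=s(-,+,+)=1,\qquad s(-,+,-)=-1.$$

The degree $d$ of the map $n_1\mapsto g(n_1,n_2,n_3)$ does not depend on $(n_2,n_3)$.
Applying Lemma \ref{degree} at $(n_2,n_3)=(\mathbf{k},-\mathbf{k})$ gives $d=1$.
Applying it at $(\mathbf{k},\mathbf{k})$ gives
$$d=\frac{s(+,+,+)-1}{2}\le0.$$
This is a contradiction.
\end{proof}

\begin{corollary}\label{abFS}
If $a_1,a_2,a_3$ are all non-trivial, then each $H_i$ embeds in $W/\ncl{w}$.
\end{corollary}

\begin{proof}
By symmetry it suffices to show that each non-trivial $x\in H_1$ survives. Use
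Lemma \ref{chars} to choose characters with $\chi_1(x)\ne0$ and
$$\Theta_1\in(\pi/6,\pi/2],\qquad \Theta_2,\Theta_3\in[\pi/3,\pi/2].$$
Any two of these numbers have sum greater than $\pi/2$, so Lemma \ref{solve} applies.
It gives a representation $\rho_n$ with $\rho_n(w)=1$. The rotation $\rho_n(x)$ has
angle $\chi_1(x)\ne0$, and hence $x\notin\ncl{w}$.
\end{proof}

\section{Normal generators}\label{wt}

\begin{theorem}[= Theorem \ref{main}]
Let $G=A_1*A_2*A_3$, and let $w$ lie in a subgroup generated by three abelian elliptic
subgroups. Then some $A_i$ embeds in $G/\ncl{w}$. If all three projections of $w$ are
non-trivial, then every $A_i$ embeds.
\end{theorem}

\begin{proof}
If $w$ has trivial image under the projection $G\to A_i$, then that projection factors
through $G/\ncl{w}$, and $A_i$ embeds. So assume that all three images are non-trivial.

A subgroup conjugate into $A_j$ has trivial projection to $A_i$ for $i\ne j$. Our three
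abelian subgroups must therefore be conjugate into three different factors. Write them
as $u_iH_iu_i^{-1}$ with $H_i\le A_i$.

In the notation of Theorem \ref{transfer}, we have $w=\phi(w_0)$ for some
$w_0\in W=H_1*H_2*H_3$. If $a_i$ is the image of $w_0$ in $H_i$, then the image of $w$
in $A_i$ is conjugate to $a_i$. Thus every $a_i$ is non-trivial.

By Corollary \ref{abFS}, the normal closure $N$ of $w_0$ in $W$ meets each $H_i$
trivially. Since $\ncl{\phi(N)}=\ncl{w}$, Theorem \ref{transfer} shows that every $A_i$
embeds in $G/\ncl{w}$.
\end{proof}

\begin{corollary}[= Corollary \ref{length}]
If $w_1,\dots,w_n$ normally generate a free product of $m$ non-trivial groups, then
$\sum_j\|w_j\|\ge 2m-2n$.
\end{corollary}

\begin{proof}
Express each $w_j$ as a product of $\|w_j\|$ conjugates of elements of the factors.
Every factor contributes at least one term, since otherwise the quotient would map onto
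it. Call a factor {\em solitary} if it contributes exactly one term in total.

Suppose that three solitary factors contribute to the same $w_j$, and project onto their
free product. The other relators become trivial, so the image of $w_j$ is a normal
generator. But this image lies in a subgroup generated by three cyclic elliptic
subgroups, contrary to Theorem \ref{main}.

Hence at most $2n$ factors are solitary. Each of the others contributes at least two
terms, so there are at least $2m-2n$ terms.
\end{proof}

The next consequence concerns surgery in an arbitrary $3$-manifold.

\begin{corollary}
Let $k_i$ be a homotopically non-trivial knot in a closed orientable $3$-manifold $M_i$,
for $i=1,2,3$. Let $k'\subset M_1\#M_2\#M_3$ be freely homotopic to a band sum of
$k_1,k_2,k_3$. If $Y$ is obtained by any Dehn surgery on $k'$, then $\pi_1(Y)$ has a
quotient in which all three groups $\pi_1(M_i)$ embed.
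\end{corollary}

\begin{proof}
Put $G=\pi_1(M_1)*\pi_1(M_2)*\pi_1(M_3)$. A band sum of the three knots represents a
product $w$ of conjugates of their classes, one for each knot. The group $G/\ncl{w}$ is
obtained from the group of the exterior of $k'$ by killing the whole peripheral subgroup,
so it is a quotient of $\pi_1(Y)$. Now apply Theorem \ref{main}.
\end{proof}

\section{Analysis of band sums}\label{bands}

Throughout this section $k$ is a non-trivial knot in $S^3$ with exterior $X$, and
$M=M(k,r)$ contains an essential separating sphere $\Sigma$. The dual knot $k'$ is the
band sum, along a band $B$, of knots $k_1,k_2$ on opposite sides of $\Sigma$.

Let $\Delta\subset M$ be a small disk transverse to $B$. It meets $B$ in a cocore, and
meets $k'$ in the two ends of that cocore. Its boundary $\beta$ is the linking circle of
the band. This curve lies in $X$, so it is a knot in $S^3$ as well as in $M$. It is
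unknotted in $M$, and we shall see that it is also unknotted in $S^3$.

We use two known results.

\begin{theorem}[Gabai \cite{G}]\label{propR}
If $0$-surgery on a knot in $S^3$ contains a non-separating sphere, then the knot is
trivial.
\end{theorem}

\begin{theorem}[Scharlemann \cite{S}]\label{solid}
Let $k$ be a knot in a solid torus $V$, not contained in a ball in $V$. If a surgery on $k$
turns $V$ into a reducible manifold, then $k$ is cabled in $V$ and the slope is that of the
cabling annulus.
\end{theorem}

\begin{lemma}\label{unknot}
The curve $\beta$ is unknotted in $S^3$.
\end{lemma}

\begin{proof}
Make the core of $B$ transverse to $\Sigma$, and make $B$ narrow. The middle part of $B$
then has a neighbourhood $D\times[-1,1]$ with the following properties. The disk $D$ has
radius $3$, and both $B$ and $k'$ meet $D\times[-1,1]$ only within radius $1$. The sphere
$\Sigma$ meets $D\times[-1,1]$ in disks $D\times\{z_i\}$, where $0<z_1<\dots<z_\nu<1$, and
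it does not meet $B$ elsewhere. Since $\Sigma$ separates the ends of the band, $\nu$ is odd
and the signs of these intersections sum to $\pm1$.

Choose radii $2>r_1>\dots>r_\nu>1$, and let $D_i\subset D$ be the concentric disk of radius
$r_i$. For each $i$, remove $D_i\times\{z_i\}$ from $\Sigma$ and attach the annulus
$\partial D_i\times[0,z_i]$. The $i$th annulus passes through the holes made at the levels
$z_j$ with $j<i$. The result is therefore an embedded planar surface $P$, disjoint from
$k'$.

Take $\{1\le\mathrm{radius}\le2\}\times[-1/2,0]$, shrunk slightly away from radius $1$, as a
tubular neighbourhood of $\beta$. Then $P$ is properly embedded in the exterior of $\beta$ in
$M$, and we may take it to lie in $X$. Its boundary consists of $\nu$ parallel longitudes of
$\beta$, whose orientations sum to $\pm1$.

Now regard $P$ as a surface in $S^3$. It shows that this longitude is null-homologous in the
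exterior of $\beta$, so it is the $0$-framed longitude. After $0$-surgery on $\beta$, the
surface $P$ caps off to a sphere. This sphere has intersection number $\pm1$ with the core of
the surgery, so it is non-separating. Theorem \ref{propR} completes the proof.
\end{proof}

\begin{lemma}\label{split}
If $\beta$ bounds a disk in $X$, then $k$ is a cable knot and $r$ is the cabling slope.
\end{lemma}

\begin{proof}
Let $\Delta'\subset X$ be such a disk. The two points of $\Delta\cap k'$ have opposite signs,
so $\Delta$ can be tubed along $k'$ to give an orientable surface in $X$ bounded by $\beta$.
Hence $\Delta$ and $\Delta'$ induce the same framing on $\beta$, and we may assume that their
interiors meet in circles. Choose $\Delta'$ to minimise the number of these circles.

No such circle bounds a disk in $\Delta$ disjoint from $k'$, since otherwise we could surger
$\Delta'$ along an innermost one. Let $E\subset\Delta'$ be a disk bounded by a circle that is
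innermost in $\Delta'$, or let $E=\Delta'$ if there are no circles. Let
$\Delta_1\subset\Delta$ be the disk with the same boundary as $E$.

The sphere $S=E\cup\Delta_1$ meets $k'$ once or twice. If it met $k'$ once, then $\partial X$
would be compressible and $k$ would be trivial. So $S$ contains both points of
$\Delta\cap k'$. It has algebraic intersection number zero with $k'$, which generates
$H_1(M)$, and so it separates $M$.

The two arcs of $k'\smallsetminus S$ lie on opposite sides of $S$. Closing them up by an arc in
$\Delta_1$ gives loops homotopic to $k_1$ and $k_2$. Suppose that $S$ bounds a ball. Then one
of these loops, say $k_1$, is null-homotopic, and so $k'$ is freely homotopic to $k_2$. The
summand of $M$ containing $k_1$ is not $S^3$, so it has non-trivial fundamental group by the
Poincar\'e Conjecture. It follows that $k'$ does not normally generate $\pi_1(M)$. This is
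impossible, because $\pi_1(M)/\ncl{k'}$ is a quotient of $\pi_1(S^3)$.

Thus $S$ is essential. The annulus $S\cap X$ is incompressible because $k$ is non-trivial. It
is not boundary-parallel because $S$ bounds no ball. So $X$ contains an essential annulus of
the non-meridional slope $r$. By the classification of essential annuli in knot exteriors, $k$
is a cable knot and $r$ is the cabling slope.
\end{proof}

\begin{theorem}[= Theorem \ref{band}]
Under the hypotheses of this section, $k$ is a cable knot and $r$ is the cabling slope.
\end{theorem}

\begin{proof}
By Lemma \ref{unknot}, the exterior $V$ of $\beta$ in $S^3$ is a solid torus containing $k$.
Surgery on $k$ with slope $r$ turns $V$ into the exterior of $\beta$ in $M$. Since $\beta$
bounds the disk $\Delta$, this exterior is $M\#(S^1\times D^2)$, which is reducible.

If $k$ lies in a ball in $V$, then the unknot $\beta$ bounds a disk in $X$, and
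Lemma \ref{split} applies. Otherwise Theorem \ref{solid} shows that $k$ is cabled in $V$ with
cabling slope $r$. As $k$ is non-trivial, it is then a cable knot in $S^3$ with the same
cabling slope.
\end{proof}

\end{document}
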